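\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\mM}{\mathcal{M}}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]

\title{A short proof of the persistence of superconductivity\\ in thin shells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the mean field model of a thin superconducting shell, the vortex-free region is determined by a two-sided obstacle problem whose obstacles are a distance $\beta$ apart. Contreras and Lamy proved that, for small $\beta$, this region is a neighborhood of size $\beta^{1/3}$ of the curves on which the normal magnetic field $H$ vanishes. We prove their theorem by comparing the solution, on small discs, with two explicit polynomials: a quadratic one for the outer bound and a cubic one for the inner bound. No regularity theory, no coordinates along $\{H=0\}$ and no gluing are needed. The same method shows that the half-width of the region is asymptotic to $(3\beta/(2|\nabla H|))^{1/3}$.
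\end{abstract}

\section{Introduction}\label{s_intro}

Consider a smooth, closed, connected surface $\mM\subset\mathbb R^3$, which represents a thin superconducting shell in an applied magnetic field of intensity $h$. The state $\psi\colon\mM\to\mathbb C$ of the shell minimizes the Ginzburg-Landau energy
\begin{equation*}
\int_\mM |(\nabla-ih\mathbf A)\psi|^2+\frac{\kappa^2}{2}\left(|\psi|^2-1\right)^2 ,
\end{equation*}
where $\mathbf A$ is the tangential part of a potential of the normalized field. We write $H$ for the normal component of that field. It satisfies $\int_\mM H=0$, and we take it of class $C^1$.

Vortices first appear at an intensity $H_{c_1}$ of order $\ln\kappa$, computed by Contreras and Sternberg \cite{CS} and by Contreras \cite{C}. For larger intensities, with $(\ln\kappa)/h\to\beta>0$ as $\kappa\to\infty$, Contreras and Lamy \cite{CL} adapted the mean field reduction of Sandier and Serfaty \cite{SS1} to shells homeomorphic to a sphere. The limiting energy is
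\begin{equation}\label{Ebeta}
E_\beta(V)=\int_\mM|\nabla V|^2+\beta\|\mu_V\|,\qquad \mu_V:=-\Delta V+H,
\end{equation}
for $V\in H^1(\mM)$. Here $\|\mu_V\|$ is the total variation, equal to $+\infty$ if $\mu_V$ is not a measure. For a minimizer $V$, the measure $\mu_V$ is the density of vortices, and the \emph{superconductivity region} $SC_\beta$ is the largest open set on which it vanishes. A similar model for thin films was obtained in \cite{ABG}. For the role of the zero set of the field at much higher intensities, see \cite{PK,HK}.

Set
\begin{equation*}
\Sigma=\{H=0\},\qquad d=\mathrm{dist}(\cdot,\Sigma).
\end{equation*}
Our purpose is to give a short proof of the main result of \cite{CL} (Theorems~1.1 and~3.1 there).

\begin{theorem}[Contreras and Lamy]\label{main}
Assume that $\nabla H\neq0$ at every point of $\Sigma$. Then there are $C,\beta_0>0$ such that
\begin{equation}\label{bounds}
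\left\{d\le C^{-1}\beta^{1/3}\right\}\subset SC_\beta\subset\left\{d<C\beta^{1/3}\right\}\qquad\text{for }0<\beta<\beta_0 .
\end{equation}
\end{theorem}

Up to an additive constant, $V$ solves an obstacle problem with constraint $|V|\le\beta/2$, and in \cite{CL} the region $SC_\beta$ is identified with the non-contact set $\{|V|<\beta/2\}$. We prove \eqref{bounds} for both sets, so we do not rely on this identification.

The only earlier proof that we know is the one in \cite{CL}, which is in the spirit of \cite[Appendix~A]{SS2}. It builds piecewise cubic functions in corrected Fermi coordinates around every component of $\Sigma$, and glues them into exact solutions of two obstacle problems on $\mM$ with modified fields. These are then compared with $V$ by a principle from \cite{DMV}. It is pointed out in \cite[Remark~3.1]{CL} that the outer bound is accessible by more standard barriers. The difficulty lies in the inner bound.

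We show that the inner bound is also a local fact, and that one polynomial accounts for it. Near a point of $\Sigma$, after rescaling, $H$ is close to a multiple of the coordinate $y$ in the plane. The polynomial
\begin{equation}\label{P}
P(x,y)=(1-y)\left(9-x^2-(y+2)^2\right),\qquad (\partial_x^2+\partial_y^2)P=8y+4,
\end{equation}
is positive in the disc of center $(0,-2)$ and radius $3$, and vanishes on its boundary. A multiple of $P$ is therefore a strict subsolution, and it lifts $V$ off the lower obstacle in the whole disc, including the part that protrudes into $\{H>0\}$. All we need to know on the boundary of the disc is the constraint $V\ge-\beta/2$.

This off-center barrier is the new ingredient; the others are classical. The duality in Section~\ref{ss_deriv} is that of \cite{SS1,CL}, which we check directly. The comparison lemma is proved by the usual truncation, as in \cite[Chapter~II]{KS} and \cite[Lemma~2.5]{CL}. The paraboloid used for the outer bound comes from Caffarelli's nondegeneracy argument \cite{Caf}; see \cite{Y} for nondegeneracy with a vanishing right-hand side. Our proofs do not invoke any result from these works.

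With one more barrier, which plays no part in the proof of Theorem~\ref{main}, we also find the optimal constants. We write $B(p,r)$ for an open geodesic disc.

\begin{prop}\label{sharp}
Under the assumption of Theorem~\ref{main}, let
\begin{equation*}
\eta(p)=\left(\frac{3\beta}{2|\nabla H(p)|}\right)^{1/3},\qquad p\in\Sigma.
\end{equation*}
For every $\e\in(0,1)$ and all sufficiently small $\beta$,
\begin{equation*}
\bigcup_{p\in\Sigma}B\big(p,(1-\e)\eta(p)\big)\subset SC_\beta\subset\bigcup_{p\in\Sigma}B\big(p,(1+\e)\eta(p)\big).
\end{equation*}
\end{prop}

Section~\ref{s_obstacle} sets up the obstacle problem and the comparison lemma. Theorem~\ref{main} is proved in Section~\ref{s_small}, and Proposition~\ref{sharp} in Section~\ref{s_sharp}.

\section{The obstacle problem}\label{s_obstacle}

The first part of this section connects \eqref{Ebeta} with the obstacle problem. The second contains the only property of the solution that is used to estimate it.

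\subsection{From the mean field energy to the obstacle problem}\label{ss_deriv}

From now on $V$ denotes any solution of
\begin{equation}\label{obstacle}
\min_{U\in K}\int_\mM\left(|\nabla U|^2+2HU\right),\qquad K=\left\{U\in H^1(\mM)\colon |U|\le\beta/2\right\}.
\end{equation}
One exists by the direct method. With the notation $\la\mu_W,U\ra=\int_\mM(\nabla W\cdot\nabla U+HU)$, differentiation along segments of the convex set $K$ gives
\begin{equation}\label{varineq}
\la\mu_V,U-V\ra\ge0\qquad\text{for all }U\in K.
\end{equation}

\begin{prop}\label{dual}
The minimizers of $E_\beta$ are the functions $V+c$, $c\in\mathbb R$.
\end{prop}

\begin{proof}
Smooth functions are $H^1$-dense in $K$, so for every $W\in H^1(\mM)$
\begin{equation*}
\beta\|\mu_W\|=\sup_{U\in K}\big(-2\la\mu_W,U\ra\big)\ge-2\la\mu_W,V\ra .
\end{equation*}
By \eqref{varineq}, equality holds for $W=V$. Hence
\begin{equation*}
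E_\beta(W)-E_\beta(V)\ge\int_\mM\left(|\nabla W|^2-|\nabla V|^2\right)-2\la\mu_W-\mu_V,V\ra=\int_\mM|\nabla(W-V)|^2 .
\end{equation*}
Since adding a constant does not change $E_\beta$, the claim follows.
\end{proof}

The solution is known to be continuous, but we will not need this. We simply define $V(p)$ as the upper limit of the averages of $V$ on $B(p,r)$ as $r\to0$. Then an inequality, in either direction, between $V$ and a continuous function holds everywhere in an open set as soon as it holds almost everywhere there.

\subsection{A local comparison lemma}\label{ss_comp}

\begin{lemma}\label{comparison}
Let $D\subset\mM$ be an open disc with smooth boundary, and let $\vp\in C^{1,1}(\overline D)$ satisfy
\begin{equation*}
\vp\le\beta\ \text{ in }D,\qquad \vp\le0\ \text{ on }\partial D,\qquad \Delta\vp\ge H\ \text{ a.e. in }\{\vp>0\}.
\end{equation*}
Then $V\ge-\beta/2+\vp$ in $D$.
\end{lemma}

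\begin{proof}
Let $w=(\vp-\beta/2-V)_+$ in $D$. Since $0\le w\le\vp_+$, we have $w\in H^1_0(D)$, and we extend $w$ by zero. Since $\vp\le\beta$, we have $V+w\in K$. Using \eqref{varineq} with $U=V+w$ and integrating by parts,
\begin{equation*}
\int_D|\nabla w|^2=\int_D\nabla\vp\cdot\nabla w-\int_D\nabla V\cdot\nabla w\le\int_D(H-\Delta\vp)\,w\le0 .
\end{equation*}
Thus $w=0$.
\end{proof}

The function $-V$ solves \eqref{obstacle} for the field $-H$. The lemma therefore applies to the pair $(-V,-H)$ as well, and gives upper bounds for $V$. We refer to this as \emph{symmetry}.

\section{The small $\beta$ limit}\label{s_small}

We assume from now on that $\nabla H\ne0$ on $\Sigma$, and set
\begin{equation*}
a_0=\min_\Sigma|\nabla H|>0,\qquad L=\max_\mM|\nabla H| .
\end{equation*}
Theorem~\ref{main} will follow from this explicit version.

\begin{theorem}\label{explicit}
For all sufficiently small $\beta$:
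\begin{itemize}
\item[(a)] in $\{|H|>(L+5)\beta^{1/3}\}$ we have $V=-\mathrm{sign}(H)\,\beta/2$ and $\mu_V=H$;
\item[(b)] in $\{d<(\beta/(7L))^{1/3}\}$ we have $|V|<\beta/2$ and $\mu_V=0$.
\end{itemize}
\end{theorem}

We work in rescaled normal coordinates. Given $p\in\mM$, an orthonormal basis $(e_1,e_2)$ of $T_p\mM$ and a small $r>0$, these are
\begin{equation*}
z=(x,y)\longmapsto\exp_p\big(r(xe_1+ye_2)\big),
\end{equation*}
with $z$ in a fixed bounded set. The point with coordinates $z$ lies at distance $r|z|$ from $p$. If $g^{ij}\partial_i\partial_j+b^j\partial_j$ is the Laplacian in ordinary normal coordinates, so that $g^{ij}(0)=\delta^{ij}$, then in the rescaled ones $r^2\Delta=g^{ij}(rz)\partial_i\partial_j+rb^j(rz)\partial_j$. Thus, for $f=f(z)$ bounded in $C^{1,1}$ and $r\to0$,
\begin{equation}\label{expand}
\Delta f=r^{-2}\big(\partial_x^2f+\partial_y^2f+o(1)\big),\qquad H=H(p)+r\,\nabla H(p)\cdot z+o(r).
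\end{equation}
The errors are uniform in $z$, $p$ and the basis, because $\mM$ is compact and $H\in C^1$.

\begin{proof}[Proof of Theorem~\ref{explicit}:]
(a) Let $r=\beta^{1/3}$ and suppose that $H(p)<-(L+5)r$. On the disc $D=\{|z|<1\}$ take
\begin{equation*}
\vp=\beta\,(1-|z|^2).
\end{equation*}
For small $\beta$ we have $\Delta\vp=r(-4+o(1))\ge-5r\ge H(p)+Lr\ge H$ in $D$. Lemma~\ref{comparison}, evaluated at $z=0$, gives $V(p)=\beta/2$. By symmetry, $V(p)=-\beta/2$ if $H(p)>(L+5)r$. In particular $V$ is locally constant in the open set $\{|H|>(L+5)r\}$, so $\mu_V=H$ there.

\smallskip
(b) Let $r=(\beta/(7L))^{1/3}$ and $p\in\Sigma$. Choose the basis so that $\nabla H(p)=ae_2$ with $a_0\le a\le L$. With $P$ as in \eqref{P}, take
\begin{equation*}
\vp=\frac{ar^3}{8}\,P\qquad\text{on }D=\{x^2+(y+2)^2<9\}.
\end{equation*}
Then $\vp=0$ on $\partial D$. In $D$ we have $0<1-y<6$, hence $0<P<54$ and $0<\vp<7Lr^3=\beta$. By \eqref{P} and \eqref{expand},
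\begin{equation*}
\Delta\vp-H=ar\left(y+\tfrac12\right)-ary+o(r)\ge\tfrac12a_0r+o(r)>0
\end{equation*}
for small $\beta$, uniformly in $p$. The disc $D$ contains $\{|z|<1\}=B(p,r)$. Lemma~\ref{comparison} and symmetry, which reverses $e_2$, now give
\begin{equation*}
-\frac\beta2+\vp(x,y)\le V\le\frac\beta2-\vp(x,-y)\qquad\text{in }B(p,r).
\end{equation*}
So $|V|$ stays away from $\beta/2$ on compact subsets of $B(p,r)$. For $\zeta\in C_c^\infty(B(p,r))$ and small $t$ we may then take $U=V\pm t\zeta$ in \eqref{varineq}, which shows that $\mu_V=0$ in $B(p,r)$. The union of these discs over $p\in\Sigma$ is $\{d<r\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}:]
It remains to compare $|H|$ with $d$. Let $q$ be close to $\Sigma$, and let $p\in\Sigma$ be a nearest point. The shortest geodesic from $p$ to $q$ is orthogonal at $p$ to the $C^1$ curve $\Sigma$, hence parallel to $\nabla H(p)$. By \eqref{expand}, $|H(q)|\ge(a_0+o(1))\,d(q)$ as $d(q)\to0$. By compactness there is then $m>0$ with $|H|\ge md$ on all of $\mM$. Theorem~\ref{explicit} gives \eqref{bounds}, both for $SC_\beta$ and for $\{|V|<\beta/2\}$, with any
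\begin{equation*}
C>\max\left(\frac{L+5}{m},\,(7L)^{1/3}\right).\qedhere
\end{equation*}
\end{proof}

\begin{remark}
The two bounds are proved independently of each other. Part (a) does not use the nondegeneracy of $H$, and the argument for (b) near $p$ uses only that $\nabla H(p)\neq0$. The topology of $\mM$ plays no role, and $\Sigma$ need not be more regular than $C^1$.
\end{remark}

\section{The exact width}\label{s_sharp}

To obtain sharp constants we use the one-dimensional profile
\begin{equation*}
Q(t)=\begin{cases}
1&\text{for }t\le-1,\\
\frac14(2-3t+t^3)&\text{for }|t|\le1,\\
0&\text{for }t\ge1.
\end{cases}
\end{equation*}
Up to normalization, this is the symmetric member of the family of piecewise cubic profiles in \cite[Section~3]{CL}. Instead of extending it along $\Sigma$, we localize it by subtracting a paraboloid. Note that $Q\in C^{1,1}$, that $0<Q<1$ on $(-1,1)$, and that
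\begin{equation}\label{Q}
Q(-t)=1-Q(t),\qquad Q''(t)\ge\tfrac32t\quad\text{a.e. in }\{Q>0\}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{sharp}:]
Let $s=\e/2$ and $R=\max(1,C(2L/3)^{1/3})$, with $C$ as in Theorem~\ref{main}. Then $R\eta\ge C\beta^{1/3}$ on $\Sigma$. At $p\in\Sigma$ we use the coordinates of Section~\ref{s_small}, with $r=\eta(p)$ and $e_2$ in the direction of $\nabla H(p)$. By \eqref{expand} and the definition of $\eta$,
\begin{equation*}
H=\beta r^{-2}\left(\tfrac32y+o(1)\right).
\end{equation*}
For $|z_0|<R$, take
\begin{equation*}
\vp=\beta\left(Q(y+s)-\frac s4|z-z_0|^2\right)\qquad\text{on }D=\left\{|z-z_0|<2/\sqrt s\right\}.
\end{equation*}
Then $\vp\le\beta$ in $D$ and $\vp\le0$ on $\partial D$. In $\{\vp>0\}$ we have $Q(y+s)>0$, so \eqref{expand} and \eqref{Q} give, almost everywhere in that set,
\begin{equation*}
\Delta\vp-H\ge\beta r^{-2}\left(\tfrac32(y+s)-s-\tfrac32y+o(1)\right)=\beta r^{-2}\left(\tfrac s2+o(1)\right).
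\end{equation*}
This is positive for small $\beta$, uniformly in $p$ and $z_0$. We evaluate the conclusion of Lemma~\ref{comparison} at $z_0$, and use symmetry together with \eqref{Q}, to obtain
\begin{equation}\label{profile}
Q(y+s)\le\frac V\beta+\frac12\le Q(y-s)\qquad\text{for }|z|<R.
\end{equation}

By \eqref{profile}, $|V|$ stays away from $\beta/2$ in $\{|z|<1-\e\}$. As before, $\mu_V=0$ there, which is the first inclusion.

For the second, let $q\in SC_\beta$ and let $p\in\Sigma$ be a nearest point. Then $q$ has coordinates $(0,y)$, and $|y|<R$ by Theorem~\ref{main}. If $|y|>1+s$, then by \eqref{profile} the function $V$ coincides with one of the obstacles near $q$. Hence $\mu_V=H\ne0$ near $q$, which contradicts $q\in SC_\beta$. So $|y|\le1+s<1+\e$, that is, $q\in B(p,(1+\e)\eta(p))$.

The same argument applies with $\{|V|<\beta/2\}$ in place of $SC_\beta$.
\end{proof}

\end{document}
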